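\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\OO}{\tilde{O}}

\title{All-Capacities Knapsack Has No Output-Polynomial\\ Algorithm Unless P${}={}$NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ items with integer weights and profits, the \emph{all-capacities 0-1 knapsack} problem asks for the best achievable profit as a function of the capacity. This function is a staircase, whose $k$ corners form the \emph{Pareto set}. The classical way to compute it is Nemhauser and Ullmann's algorithm (1969), which was recently shown not to run in time polynomial in the input size and $k$. Whether some other algorithm does has remained open.

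We answer this question and several related ones:
\begin{itemize}
\item Unless P${}={}$NP, no algorithm computes the Pareto set of a knapsack instance in output-polynomial time. This holds even when all subsets have distinct weights and $k\le n^{1+\varepsilon}$ (we always have $k\ge n+1$).
\item It is coNP-complete to verify that a given list of solutions is the entire Pareto set. It is NP-hard to tell whether $k$ is polynomial or is at least $2^{n^{\Omega(1)}}$.
\item Unless P${}={}$NP, there are also no output-polynomial algorithms for the bicriteria versions of minimum spanning tree, assignment, and unconstrained 0-1 optimization.
\end{itemize}
All of these follow from one elementary construction, which hides an arbitrary subset sum instance between two corners of an otherwise known staircase.
\end{abstract}

\section{Introduction}

In the \emph{0-1 knapsack} problem, each of $n$ items has a positive integer weight and profit, and we seek a most profitable subset of weight at most a given capacity $t$. In the \emph{all-capacities} version, we seek the best profit for every capacity at once.

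\paragraph{In terms of the weights.}
Most work measures the running time by $t$ or by the largest weight $u$. For items in unlimited supply, Chan and He~\cite{CH} handled all capacities up to $t$ in $O(u^2\log u+t)$ time, which is linear in the length of the output table once $t$ is large. Their bounds for the special case of change-making were improved to $\OO(u+t)$ by Deng, Mao, and Zhong~\cite{DMZ}.\footnote{We write $\OO$ to suppress polylogarithmic factors.} For a single capacity, 0-1 knapsack can be solved in $\OO(n+u^2)$ time~\cite{Bri,Jin}, and a truly subquadratic dependence on $u$ has now been announced~\cite{Zhou}, as has an almost linear one for subset sum~\cite{CMZ,JM}.

\paragraph{In terms of the output size.}
A table with one entry per capacity can be far longer than necessary. The best profit is a nondecreasing step function of the capacity, and it suffices to list its corners, which are the weight--profit pairs of the \emph{Pareto-optimal} subsets. Let $k$ be their number. An algorithm is \emph{output-polynomial} if its running time is polynomial in $k$ and the binary length of the input. The NP-hardness of knapsack does not exclude such an algorithm, since $k$ may be exponential on the hard instances.

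Two close relatives of the problem are indeed easy in this sense. With unlimited supply, deleting an item from a Pareto-optimal solution leaves a Pareto-optimal solution, so the corners up to capacity $t$ can be generated from one another. For subset sum, where profits equal weights, the set of attainable sums only grows as items are added, and the research question is the best exponent of $k$~\cite{BFN,BN}.

For 0-1 knapsack, Nemhauser and Ullmann~\cite{NU} add the items one by one while maintaining the Pareto set. Beier and V\"ocking~\cite{BV} proved that this takes expected polynomial time under random perturbation of the profits. In the worst case, however, an intermediate Pareto set can be much larger than the final one, and Nikoleit, Anand, Naredla, and R\"oglin~\cite{NANR} recently showed that this particular algorithm is not output-polynomial. To our knowledge, the existence of \emph{any} output-polynomial algorithm has remained open; see B\"okler, Ehrgott, Morris, and Mutzel~\cite{BEMM} and R\"oglin's survey~\cite{Rog} for background.

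Our main result is that no such algorithm exists unless P${}={}$NP (Theorem~\ref{thm:main}). Given a subset sum instance, we construct a knapsack instance together with an explicit list of polynomially many of its corners. The list is complete if the subset sum instance has no solution, and misses exactly one corner otherwise.

\paragraph{Verification and estimation.}
The construction also shows that checking a proposed Pareto set is coNP-complete. Hence, unless NP${}={}$coNP, the Nemhauser--Ullmann algorithm is not output-polynomial even when it is told the best order of the items. A variant shows that $k$ cannot be estimated even very roughly.

\paragraph{Other bicriteria problems.}
B\"okler et al.~\cite{BEMM} ruled out output-polynomial algorithms for bicriteria $s$--$t$ paths, unless P${}={}$NP. Their proof relies on the fact that different routes in a graph exclude one another. Our result needs nothing but independent two-way choices, so it carries over at once to spanning trees, perfect matchings, $s$--$t$ cuts, and subsets of a prescribed cardinality (Section~\ref{sec:other}).

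\section{Preliminaries}

For an attribute $f$ of the items and a subset $S$, we write $f(S)$ for the sum of $f$ over $S$. A point $(w,p)$ \emph{dominates} a different point $(w',p')$ if $w\le w'$ and $p\ge p'$. It does so \emph{strictly} if both inequalities are strict.

\begin{problem}{\sc (All-Capacities 0-1 Knapsack)}
Given $n$ items with positive integer weights $w_i$ and profits $p_i$, written in binary, list the \emph{Pareto set}: the points $(w(S),p(S))$ that are not dominated by the point of any other subset.
\end{problem}

For every $\lambda>0$, a subset maximizing $p(S)-\lambda w(S)$ is Pareto-optimal. In particular, so are the $n+1$ prefixes of the items sorted by decreasing profit-to-weight ratio, and thus $k\ge n+1$.

\paragraph{Sizes, costs, and payloads.}
We will describe each item by five integers: a \emph{coarse size} $a\ge1$, a \emph{fine size} $b$, a \emph{cost} $c$, and a \emph{payload} $(y,z)$. All but $a$ may be zero or negative. Let $M$ be one plus the sum of $|b|+|c|+|y|+|z|$ over all items. The weight and profit of an item are
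\[
 w=M^3a+M^2b+Mc+y,\qquad p=M^3a+M^2b-Mc+z.
\]
The \emph{size} of a subset $S$ is the pair $(a(S),b(S))$. We call $S$ \emph{cheapest} if it has minimum cost among the subsets of its size.

\begin{lemma}\label{lem:digits}
All weights and profits are positive. A subset that is not cheapest is strictly dominated. A cheapest subset is Pareto-optimal iff its payload is not dominated by the payload of another cheapest subset of the same size.
\end{lemma}
\begin{proof}
The totals of $b$, $c$, $y$, or $z$ over two subsets differ by at most $M-1$. So weights are ordered like the tuples $(a,b,c,y)$, lexicographically, and profits like the tuples $(a,b,-c,z)$. Comparing an item with the empty set gives positivity. Of two subsets with different sizes, one is both heavier and more profitable, so neither dominates the other. For equal sizes, a smaller cost gives a smaller weight and a larger profit. For equal sizes and costs, only the payloads matter.
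\end{proof}

\section{The Construction}\label{sec:construction}

We are given positive integers $x_1,\dots,x_m$ with total $\sigma$, and integers $0\le\tau_1\le\tau_2\le\sigma$. Let $\Sigma$ be the set of subset sums of the $x_r$'s. We want a knapsack instance whose Pareto set has one point for each element of $\Sigma\cap[\tau_1,\tau_2]$, and only polynomially many others.

\paragraph{Previous reduction.}
For paths, this can be done by the idea of B\"okler et al.~\cite{BEMM}. A chain of two-way choices produces the points $(2x,2x)$ for $x\in\Sigma$. Two additional routes produce the \emph{guard} points
\begin{equation}\label{eq:guards}
 (-1,\ 2\tau_1-1)\qquad\text{and}\qquad(2\tau_2+1,\ 2\sigma+1).
\end{equation}
The first guard strictly dominates $(2x,2x)$ when $x<\tau_1$, and the second does so when $x>\tau_2$. Among the guards and the remaining points, none dominates another.

For knapsack, this fails for two reasons. First, a guard is now an item, so it can be taken \emph{together} with the subset it was meant to eliminate. Second, if the items encoding the $x_r$'s all have the same ratio $\lambda$, then each of their subsets extends to a maximizer of $p-\lambda w$. All of $\Sigma$ then appears in the Pareto set, whatever other items we add.

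\paragraph{New reduction.}
We put the $x_r$'s in the payloads of items called \emph{carriers}, and keep all sizes and costs polynomial in $m$. We arrange that for one special size, exponentially many sets of carriers tie with the two guards for the minimum cost. For all other sizes, only $O(m^3)$ sets of carriers will occur in cheapest subsets.

Let $N=8m$ and $J=4m$. For $i=1,\dots,N$, carrier $i$ has fine size and cost
\[
 b_i=N^3i+i^2,\qquad c_i=i^2-3Ni.
\]
Since $\sum_{i=1}^N i^2<N^3$, the fine size of a set of carriers determines $\sum i$ and $\sum i^2$, and therefore determines its cost. Every set of carriers has fine size in $[0,N^5]$ and cost greater than $-3N^3$.

Carrier $8r$ has payload $(2x_r,2x_r)$ for $r=1,\dots,m$, and the other carriers have payload zero. We use Prouhet's classical partition: the sets $\{1,4,6,7\}$ and $\{2,3,5,8\}$ have the same cardinality, sum, and sum of squares, and this remains true after a common shift. For each $r$, choose either set, shifted by $8(r-1)$. The $2^m$ resulting sets of $J$ carriers all have the same fine size $b^*$ and the same cost $c^*$. Hence:
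\begin{equation}\label{eq:prouhet}
\parbox{0.85\linewidth}{the sets of $J$ carriers with fine size $b^*$ all have cost $c^*$, and their payloads are exactly the points $(2x,2x)$ with $x\in\Sigma$.}
\end{equation}

Here is the full list of items. The two guards have the payloads~\eqref{eq:guards}. Items other than carriers and guards have payload zero.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
type & how many & coarse size & fine size & cost\\
\midrule
carrier & one for each $i=1,\dots,N$ & $3Q$ & $b_i$ & $c_i$\\
guard & two & $3QJ$ & $b^*$ & $c^*$\\
decoy & one for each $v\in\{0,\dots,N^5\}\setminus\{b^*\}$ & $3QJ$ & $v$ & $-3N^3$\\
cheap copy & $F$ for each $i=1,\dots,N$ & $3Q$ & $b_i$ & $-2g$\\
costly copy & $F$ for each $i=1,\dots,N$ & $3Q$ & $b_i$ & $2g$\\
\midrule
adjuster & one for each $1\le j\le4$, $-V\le v\le V$ & $1$ & $v$ & $3-2j$\\
switch $W_1$ & one & $(3F-3J+2)Q$ & $0$ & $g-Q$\\
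switch $W_2$ & one & $(3J+4)Q$ & $0$ & $Q-g$\\
\bottomrule
\end{tabular}
\end{center}

We call the carriers, guards, and decoys the \emph{core} items, and call $3Q$ of coarse size one \emph{unit}. The parameters are set in the following order:
\begin{itemize}
\item $F=N+J(N^5+2)$, the total number of units in the core items;
\item $g=2C+3$, where $C$ is the sum of the absolute values of the costs of the core items;
\item $V=g(F+1)+{}$(the total fine size of all items in the first five rows);
\item $Q=2V+1$.
\end{itemize}
Note that $Q\ge2g(F+1)$ and $V\ge b_N\ge N^4$. We have $F=O(m^6)$, $g=O(m^8)$, and $V=O(m^{14})$. So there are $n=O(m^{14})$ items, and only $m^{O(1)}$ possible sizes of subsets.

The adjusters with a given $j$ form \emph{layer} $j$. Each layer has $Q$ items and total fine size $0$, and the costs in the four layers are $1,-1,-3,-5$. We call a subset \emph{rigid} if it contains all of the adjusters or none of them.

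The items play the following roles. A subset that is not rigid can alter its fine size almost for free, which lets it rearrange its carriers into a cheaper pattern. A rigid subset can usually save cost by toggling a switch and ceasing to be rigid, with the copies making up the difference in coarse size. The switches are tuned so that this just fails when the core items in use amount to exactly $J$ units. There, the decoys eliminate every fine size except $b^*$.

\section{Analysis}

\paragraph{Non-rigid subsets.}
A \emph{gap} in a set of carriers is a missing index that lies between two indices of the set. Call the set \emph{simple} if it has at most one gap. There are $O(N^3)$ simple sets, including the empty set and the full set.

\begin{lemma}\label{lem:nonrigid}
If $S$ is cheapest and not rigid, then its set of carriers is simple.
\end{lemma}
\begin{proof}
Suppose not, and let $i<i'$ be the smallest and largest gaps, so that $S$ contains carriers $i-1$ and $i'+1$. Consider two exchanges:
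\begin{enumerate}
\item Replace $i-1$ by $i$. The fine size rises by $d_1=N^3+2i-1$, and the cost falls by $3N-2i+1\ge4$.
\item Replace $i-1$ and $i'+1$ by $i$ and $i'$. The sum of the indices is unchanged, so the fine size and the cost both fall by $d_2=2(i'-i+1)\ge4$.
\end{enumerate}
Both preserve the coarse size, and $d_1+d_2\le N^3+4N\le V$. It suffices to change the fine size of the adjusters in $S$ by $-d_1$ or by $+d_2$, keeping their number and raising their cost by at most~$2$. Combined with the matching exchange, this gives a subset of the same size as $S$ and smaller cost.

Suppose that $S$ has $q$ items from some layer, where $0<q<Q$. The sums of the $q$-element subsets of $\{-V,\dots,V\}$ are all the integers in an interval of length $q(Q-q)\ge 2V\ge d_1+d_2$. So one of the two changes can be made within this layer, at no cost.

Otherwise every layer is full or empty. As $S$ is not rigid, some full layer is adjacent to an empty one. Replace the item of fine size $0$ in the former by the item of fine size $d_2$ in the latter. The cost changes by $\pm2$.
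\end{proof}

\paragraph{Profiles.}
Let $S_0$ consist of all adjusters, all cheap copies, and $W_1$, and write $\bar c(S)=c(S)-c(S_0)$. For a subset $S$, let $r^+$ be the number of costly copies in $S$, and $r^-$ the number of cheap copies outside $S$. The \emph{profile} of $S$ is the tuple $(\ell,e_1,e_2,s)$, where
\begin{itemize}
\item $\ell Q$ is the number of adjusters outside $S$, so that $S$ is rigid iff $\ell\in\{0,4\}$;
\item $e_1,e_2\in\{0,1\}$, with $e_1=1$ iff $W_1\notin S$, and $e_2=1$ iff $W_2\in S$;
\item $s=(\text{the number of units of core items in }S)+r^+-r^-$.
\end{itemize}
We have $-NF\le s\le F+NF$. The profile determines the coarse size:
\begin{equation}\label{eq:coarse}
 a(S)=a(S_0)+Q\cdot\bigl(3s-\ell-(3F-3J+2)e_1+(3J+4)e_2\bigr).
\end{equation}
Let $d(s)$ be the distance from $s$ to the interval $[0,F]$. Clearly $r^++r^-\ge d(s)$. We estimate the cost of a profile by
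\[
 \Phi(\ell,e_1,e_2,s)=Q\ell(\ell-2)+(Q-g)(e_1+e_2)+2g\,d(s).
\]

\begin{lemma}\label{lem:profile}\leavevmode
\begin{enumerate}
\item[(i)] If $S$ has a profile in which $\ell$ is an integer, then
\[
 \bar c(S)\ \ge\ \Phi+2g\bigl(r^++r^--d(s)\bigr)-C\ \ge\ \Phi-C.
\]
\item[(ii)] Given $\ell\in\{1,2\}$, $e_1,e_2\in\{0,1\}$, and integers $s\in[-NF,F+NF]$ and $v\in[0,V]$, some subset $T$ has profile $(\ell,e_1,e_2,s)$, fine size $v$, and $\bar c(T)\le\Phi+C+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The cheapest way to omit $\ell Q$ adjusters is to omit the first $\ell$ layers, which changes the cost by $-Q\sum_{j=1}^{\ell}(3-2j)=Q\ell(\ell-2)$. Each switch on which $S$ differs from $S_0$ adds $Q-g$, and each such copy adds $2g$. The core items contribute between $-C$ and $C$.

(ii) Since $N\ge J$, every integer in $[0,F]$ is the number of units of some set of core items. Take such a set for the integer nearest to $s$, and choose the copies so as to reach $s$ with $r^++r^-=d(s)$. Set the switches as required, and take all layers but the first $\ell$. The resulting subset has $\bar c\le\Phi+C$. Its fine size $v'$ lies in $[0,V]$, because full layers and switches contribute zero. Now replace the item of fine size $0$ in layer $\ell+1$ by the item of fine size $v-v'$ in layer $\ell$. This adds $2$ to the cost.
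\end{proof}

\paragraph{Rigid subsets.}
Define the \emph{special size} to be $(a(S_0)+3QJ,\ b(S_0)+b^*)$.

\begin{lemma}\label{lem:rigid}
If $S$ is cheapest and rigid, and contains some but not all of the carriers, then $S$ has the special size.
\end{lemma}
\begin{proof}
Say $S$ contains carrier $i$ and omits carrier $i'$. A carrier has the same size as its copies, and its cost lies strictly between $-2g$ and $2g$. Since $S$ is cheapest, it contains all $F$ cheap copies of $i$ and omits all $F$ costly copies of $i'$. Hence both $s-F$ and $s+F$ lie in $[-NF,F+NF]$. Also, $b(S)\in[0,V]$ because $S$ is rigid.

Unless the profile of $S$ is $(0,0,0,J)$, one of the following rows applies.
\begin{center}
\begin{tabular}{lll}
\toprule
profile of $S$ & new profile & change in $\Phi$ is at most\\
\midrule
$(4,e_1,e_2,s)$ & $(1,e_1,e_2,\ s-1)$ & $-9Q+2g$\\
$(0,1,e_2,s)$ & $(2,0,e_2,\ s-F+J)$ & $-Q+g+2gF$\\
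$(0,0,1,s)$ & $(2,0,0,\ s+J+2)$ & $-Q+g+2gF$\\
$(0,0,0,s)$ with $s<J$ & $(1,1,0,\ s+F-J+1)$ & $-g$\\
$(0,0,0,s)$ with $s>J$ & $(1,0,1,\ s-J-1)$ & $-g$\\
\bottomrule
\end{tabular}
\end{center}
By~\eqref{eq:coarse}, each row preserves the coarse size. Each row moves $s$ by at most $F$, so the new value $s'$ is in range. The bounds in the first three rows use $d(s')\le d(s)+|s'-s|$. In the fourth row $s<s'\le F$, and in the fifth $0\le s'<s$, so in both we have $d(s')\le d(s)$.

Since $Q\ge2g(F+1)$, every row lowers $\Phi$ by at least $g$. Let $\Phi$ now denote the value for $S$. By Lemma~\ref{lem:profile}, some subset $T$ of the same size as $S$ satisfies
\[
 \bar c(T)\ \le\ \Phi-g+C+2\ <\ \Phi-C\ \le\ \bar c(S),
\]
a contradiction.

So the profile is $(0,0,0,J)$. The profile $(1,0,1,-1)$ has the same coarse size and has $\Phi=g$. As $S$ is cheapest, Lemma~\ref{lem:profile}(ii) gives $\bar c(S)\le g+C+2<2g-C$, and then Lemma~\ref{lem:profile}(i) forces $r^+=r^-=0$. Thus $S$ consists of $S_0$ and $J$ units of core items. One of these items is a carrier, so all of them are. If their fine size were some $v\ne b^*$, the decoy of fine size $v$ could replace them at a smaller cost.
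\end{proof}

\paragraph{The special size.}
It remains to check that the switches do not help at the special size.

\begin{lemma}\label{lem:special}
The cheapest subsets of the special size are exactly those obtained from $S_0$ by adding either one guard, or $J$ carriers of total fine size $b^*$.
\end{lemma}
\begin{proof}
By~\eqref{eq:prouhet}, all of these subsets have $\bar c=c^*\le C$. Let $S$ be any subset of the special size with $\bar c(S)\le C$. By~\eqref{eq:coarse}, its profile satisfies
\[
 3s-\ell-(3F-3J+2)e_1+(3J+4)e_2=3J.
\]
So $\ell$ is an integer and $\ell\equiv e_1+e_2\pmod 3$. Lemma~\ref{lem:profile}(i) gives $\Phi\le2C<g$. There are five possibilities for the pair $(e_1+e_2,\ell)$.
\begin{itemize}
\item For $(0,3)$, $(1,4)$, and $(2,2)$, the value $\Phi$ is at least $3Q$, $8Q$, and $2(Q-g)$ respectively. Each of these exceeds $g$.
\item For $(1,1)$, the equation gives $s=F+1$ if $e_1=1$, and $s=-1$ if $e_2=1$. Either way $d(s)=1$, so $\Phi=-Q+(Q-g)+2g=g$.
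\item For $(0,0)$, the equation gives $s=J$.
\end{itemize}
Only the last case can occur. If $r^++r^-\ge1$, then $\bar c(S)\ge2g-C>C$. Hence $S$ consists of $S_0$ and $J$ units of core items of total fine size $b^*$. These are either a guard or $J$ carriers.
\end{proof}

\paragraph{The Pareto set.}
By Lemmas~\ref{lem:nonrigid} and~\ref{lem:rigid}, every cheapest subset of a non-special size has a simple set of carriers. Its weight and profit are determined by its size, its carriers, and its guards. These subsets therefore give only $m^{O(1)}$ points.

We can also find these points in polynomial time. Try each simple set of carriers and each subset of the guards. The other items have no payload, and standard dynamic programming over the $m^{O(1)}$ sizes finds a minimum-cost completion to every size. For each non-special size, retain the candidates of least cost, and among them those with undominated payloads. By Lemma~\ref{lem:digits}, this yields exactly the Pareto points of non-special sizes. Let $P_0$ consist of these points and the two points obtained by adding a guard to $S_0$.

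Let $(w^*,p^*)$ be the point that corresponds to the special size, cost $c(S_0)+c^*$, and zero payload. By Lemma~\ref{lem:special} and~\eqref{eq:prouhet}, the payloads of the cheapest subsets of the special size are the guard points~\eqref{eq:guards} and the points $(2x,2x)$ for $x\in\Sigma$. Those with $x\notin[\tau_1,\tau_2]$ are strictly dominated, and the rest are undominated. We have proved:

\begin{theorem}\label{thm:reduction}
Given $x_1,\dots,x_m,\tau_1,\tau_2$, we can construct in polynomial time a knapsack instance with $O(m^{14})$ items, a point $(w^*,p^*)$, and a set $P_0$ of $m^{O(1)}$ points together with subsets attaining them, such that the Pareto set is the disjoint union
\[
 P_0\ \cup\ \bigl\{(w^*+2x,\ p^*+2x)\ :\ x\in\Sigma\cap[\tau_1,\tau_2]\bigr\}.
\]
Moreover, all but $m^{O(1)}$ of the other points $(w(S),p(S))$ are strictly dominated.
\end{theorem}

\section{Hardness of All-Capacities Knapsack}

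Deciding whether a given $\tau$ belongs to $\Sigma$ is the NP-complete subset sum problem~\cite{Karp}. Apply Theorem~\ref{thm:reduction} with $\tau_1=\tau_2=\tau$. The Pareto set has polynomial size in either case, and it differs from $P_0$ iff $\tau\in\Sigma$. An output-polynomial algorithm would thus solve subset sum in polynomial time.

\paragraph{Small outputs and distinct weights.}
Two simple modifications strengthen this conclusion. Let $K=m^{O(1)}$ bound the number of points that are not strictly dominated, and fix $\varepsilon>0$.

First, add $R=K^{\lceil1/\varepsilon\rceil}$ identical items, each heavier and more profitable than all the original items together. The original Pareto points remain Pareto points. With $n$ denoting the new number of items, at most $(R+1)K\le n^{1+\varepsilon}$ points are not strictly dominated.

Second, replace the weight and profit of item $i$ by $2^{n+1}w_i+2^i$ and $2^{n+1}p_i-2^i$, for $i=1,\dots,n$. All subsets now have distinct weights. Strictly dominated subsets remain dominated. Among subsets that used to share a point, the one with the least $\sum_{i\in S}2^i$ now dominates the others. So at most $n^{1+\varepsilon}$ subsets are Pareto-optimal. If $T$ dominates $S$ after the change, then $w(T)\le w(S)$ and $p(T)\ge p(S)$ before it. Hence every old Pareto point is still represented, and the old Pareto set can be recovered by rounding and discarding dominated points.

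\begin{theorem}\label{thm:main}
Unless \emph{P${}={}$NP}, all-capacities 0-1 knapsack cannot be solved in output-polynomial time. For every fixed $\varepsilon>0$, this holds even for instances in which all subsets have distinct weights and at most $n^{1+\varepsilon}$ subsets are Pareto-optimal.
\end{theorem}

\paragraph{Remark.}
Because the weights are distinct, the theorem applies whether the output is taken to be the Pareto points or all Pareto-optimal subsets. The same reduction shows that an algorithm running in time quasi-polynomial in the input and output sizes would put NP in quasi-polynomial time.

\begin{corollary}\label{cor:verify}
Given a knapsack instance and a list of Pareto-optimal subsets, it is coNP-complete to decide whether the list attains every Pareto point.
\end{corollary}
\begin{proof}
Incompleteness is certified by a subset whose point is neither listed nor dominated by a listed point. For hardness, use the list $P_0$ with $\tau_1=\tau_2=\tau$.
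\end{proof}

\begin{corollary}
Unless \emph{NP${}={}$coNP}, the Nemhauser--Ullmann algorithm is not output-polynomial even if, on each instance, it processes the items in the best possible order.
\end{corollary}
\begin{proof}
Otherwise a good order would certify that $\tau\notin\Sigma$: run the algorithm for the allotted polynomial time, and check that it returns $P_0$.
\end{proof}

\begin{corollary}
There are constants $\alpha,\beta>0$ for which it is NP-hard to distinguish knapsack instances with $k\le n^{\alpha}$ from those with $k\ge2^{n^{\beta}}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:reduction} to the $2m$ numbers $2^mx_1,\dots,2^mx_m,1,2,\dots,2^{m-1}$ and the interval $[2^m\tau,\ 2^m\tau+2^m-1]$. The interval contains $2^m$ subset sums if $\tau\in\Sigma$, and none otherwise.
\end{proof}

\section{Other Bicriteria Problems}\label{sec:other}

In a bicriteria problem, each element has a pair of costs, and we want the undominated cost pairs of the feasible solutions, with both coordinates minimized. Unconstrained optimization over $\{0,1\}^n$ contains knapsack directly, by taking the cost pairs $(w_i,-p_i)$.

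For the following problems, nonnegative costs suffice. Let $P=\sum_ip_i$.
\begin{itemize}
\item \emph{Spanning trees.} Take $n$ triangles sharing one vertex, and give the edges of the $i$-th the costs $(w_i,0)$, $(0,p_i)$, and $(0,0)$. An undominated tree uses the last of these edges and exactly one of the other two.
\item \emph{Assignment.} Take $n$ disjoint 4-cycles. In the $i$-th, two adjacent edges cost $(w_i,0)$ and $(0,p_i)$, and the others cost $(0,0)$. A perfect matching uses exactly one of the first two edges.
\item \emph{$s$--$t$ cuts.} Join $s$ and $t$ by $n$ internally disjoint two-edge paths, the $i$-th having edge costs $(w_i,0)$ and $(0,p_i)$. A cut contains exactly one edge of each path.
\item \emph{Subsets of prescribed cardinality.} Choose $n$ out of $2n$ elements, of which the first $n$ cost $(w_i,P-p_i)$ and the others cost $(0,P)$.
\end{itemize}
In each case, the undominated cost pairs are the points $(w,\ P'-p)$, where $(w,p)$ ranges over the Pareto set of the knapsack instance and $P'$ is a constant ($P$ or $nP$). Theorem~\ref{thm:main} gives:

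\begin{theorem}
Unless \emph{P${}={}$NP}, none of the following bicriteria problems has an output-polynomial algorithm: unconstrained 0-1 optimization, minimum spanning tree, assignment, minimum $s$--$t$ cut, and selection of a subset of prescribed cardinality.
\end{theorem}

\section{Concluding Remarks}

Our instances necessarily use large numbers, since dynamic programming computes the Pareto set in time polynomial in $n$ and $u$. They are also delicate: approximate Pareto sets can be found in polynomial time~\cite{PY}, and so can exact ones, in expectation, after a random perturbation~\cite{BV}. Theorem~\ref{thm:main} shows that a small output cannot take the place of small numbers, approximation, or noise.

We have not tried to optimize the $O(m^{14})$ bound on the number of items, so our reduction says little about the best exponential running time when $k$ is small. It also leaves untouched the finer question for subset sum, where output-polynomial algorithms exist: can the $k$ subset sums up to a given target be listed in $\OO(n+k)$ time~\cite{BN}?

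{\small
\begin{thebibliography}{99}

\bibitem{BV} R.~Beier and B.~V\"ocking. Random knapsack in expected polynomial time. \emph{J. Comput. Syst. Sci.}, 69(3):306--329, 2004.

\bibitem{BEMM} F.~B\"okler, M.~Ehrgott, C.~Morris, and P.~Mutzel. Output-sensitive complexity of multiobjective combinatorial optimization. \emph{J. Multi-Criteria Decision Analysis}, 24:25--36, 2017.

\bibitem{Bri} K.~Bringmann. Knapsack with small items in near-quadratic time. In \emph{Proc. STOC}, 2024.

\bibitem{BFN} K.~Bringmann, N.~Fischer, and V.~Nakos. Beating Bellman's algorithm for subset sum. In \emph{Proc. SODA}, 2025.

\bibitem{BN} K.~Bringmann and V.~Nakos. Top-$k$-convolution and the quest for near-linear output-sensitive subset sum. In \emph{Proc. STOC}, 2020.

\bibitem{CH} T.~M. Chan and Q.~He. More on change-making and related problems. arXiv:2110.02503, 2021. Preliminary version in \emph{Proc. ESA}, 2020.

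\bibitem{CMZ} L.~Chen, Y.~Mao, and G.~Zhang. Subset sum and integer programming feasibility test in near-optimal time. arXiv:2610.12953, 2026.

\bibitem{DMZ} M.~Deng, X.~Mao, and Z.~Zhong. On problems related to unbounded SubsetSum: A unified combinatorial approach. In \emph{Proc. SODA}, 2023.

\bibitem{Jin} C.~Jin. 0-1 knapsack in nearly quadratic time. In \emph{Proc. STOC}, 2024.

\bibitem{JM} C.~Jin and X.~Mao. Subset sum in almost-linear time. arXiv:2610.20742, 2026.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{NU} G.~L. Nemhauser and Z.~Ullmann. Discrete dynamic programming and capital allocation. \emph{Management Science}, 15(9):494--505, 1969.

\bibitem{NANR} H.~Nikoleit, A.~Anand, A.~M. Naredla, and H.~R\"oglin. The art of being difficult: Combining human and AI strengths to find adversarial instances for heuristics. Preprint, 2026.

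\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. On the approximability of trade-offs and optimal access of web sources. In \emph{Proc. FOCS}, 2000.

\bibitem{Rog} H.~R\"oglin. Smoothed analysis of Pareto curves in multiobjective optimization. In T.~Roughgarden, editor, \emph{Beyond the Worst-Case Analysis of Algorithms}. Cambridge University Press, 2021.

\bibitem{Zhou} H.~Zhou. Bounded knapsack in truly subquadratic time. arXiv:2611.15792, 2026.

\end{thebibliography}
}

\end{document}
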